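\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb P}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Castelnuovo's bound for the reduction number]{Castelnuovo's bound for the reduction number\\ and the size of Noether normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degrees and the number of generators of the coordinate ring of a projective variety over a general Noether normalization, with no assumption on singularities, depth or characteristic. For a non-degenerate variety of dimension $n\ge1$, codimension $e\geq 2$ and degree $d\geq 9e^2$, the reduction number is at most $\lfloor (n+1)(d-1)/e\rfloor-n$. This value is attained for every such $d$ when $n+1$ divides $e$, and the maximal cases are divisors on varieties of minimal degree. The number of generators is at most $2\binom{n+2e}{n}d$. Examples show that the hypotheses are needed.
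\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $X\subset \bP^{n+e}$ be a non-degenerate projective variety of dimension $n\geq 1$, codimension $e$ and degree $d$ over an algebraically closed field $k$, and let $R$ be its homogeneous coordinate ring. Any $n+1$ linear forms without common zeros on $X$ generate a Noether normalization $S\subset R$. The size of the $S$-module $R$ is measured by the number $\mu_S(R)$ of its minimal generators and by their largest degree $r_S(R)$. Both are smallest when $S$ is general, and we denote the smallest values by $\mu(X)$ and $r(X)$. The second one is the reduction number of $X$.

Cuong and Kwak \cite{CK} proved the inequalities
\begin{equation}\label{eqCK}
d\leq \mu(X)\leq \binom{e+r(X)}{e}
\end{equation}
and described the cases where the two ends differ by at most one. Thus a large degree forces $\mu(X)$ and $r(X)$ to be large. The converse problem is to control the complexity of $R$ by the degree. For the Castelnuovo-Mumford regularity, which is at least $r(X)$ \cite{Tr}, Eisenbud and Goto \cite{EG} conjectured that $\reg(R)\leq d-e$, but McCullough and Peeva \cite{MP} showed that no polynomial in $d$ is a bound.

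If $X$ is arithmetically Cohen-Macaulay, the converse problem has a classical answer. One has
\begin{equation}\label{eqACM}
r(X)\leq \Big\lceil \frac{d-1}{e}\Big\rceil \qquad\text{and}\qquad \mu(X)=d,
\end{equation}
where the inequality is Castelnuovo's bound for a general finite linear section, in characteristic zero. For other varieties such a section determines neither invariant, and both statements fail. Vasconcelos \cite{Va} proved that $r(X)\leq d-1$ in characteristic zero, and Hoa and St\"uckrad \cite{HS} obtained $r(X)\leq d-e$ for simplicial toric varieties. In any characteristic, the theorem of Eakin and Sathaye \cite{ES} and Chardin's bound for the Hilbert function \cite{Ch} give $r(X)\leq (n+1)(d-1)$. None of these bounds has the codimension in the denominator. Through (\ref{eqCK}) they give a bound of order $d^e$ for $\mu(X)$.

We show that both statements in (\ref{eqACM}) hold for all projective varieties up to explicit factors. Here is the result for the reduction number.

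\begin{theorem}\label{A}
Let $X\subset \bP^{n+e}$ be a non-degenerate projective variety of dimension $n\geq1$, codimension $e\geq 2$ and degree $d$. Then
$$r(X)\leq \max\Big\{\Big\lfloor\frac{(n+1)(d-1)}{e}\Big\rfloor-n,\ \ (2n+3)\sqrt d\Big\}.$$
If $d\geq 9e^2$, then
\begin{equation}\label{eqA}
r(X)\leq \Big\lfloor\frac{(n+1)(d-1)}{e}\Big\rfloor-n,
\end{equation}
and equality implies that $X$ is a divisor on a variety of minimal degree.
\end{theorem}

When $n+1$ divides $e$, the bound (\ref{eqA}) is attained by a smooth variety for every $d\geq 9e^2$ (Example \ref{ex1}). A term of order $\sqrt d$ is unavoidable for smaller degrees (Example \ref{ex2}). As in the theory of Castelnuovo and Halphen for the genus (see \cite{GP}, \cite{Ha}), the bound comes with a structure theorem: a large reduction number is always caused by a variety of small degree containing $X$.

\begin{theorem}\label{B}
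Let $X$ be as in Theorem \ref{A} and suppose that $r(X)>(2n+3)\sqrt d$. Then $X$ lies on a variety $Z$ of dimension $n+1$ whose degree $\delta$ satisfies $e\leq \delta\leq \sqrt d$. Moreover, if $s+1$ is the least degree of a hypersurface containing $X$ but not $Z$, then $s\geq 2(n+1)\sqrt d$ and
$$s\leq r(X)\leq s+\delta-e+1.$$
\end{theorem}

We then turn to the number of generators. The quotient $\mu_S(R)/d$ is the ratio of the colength to the multiplicity of a parameter ideal. By the solution of the St\"uckrad-Vogel conjecture \cite{KMQSY}, such ratios are bounded in every quasi-unmixed local ring, by a constant that depends on the ring. For general linear parameters we obtain a constant that depends only on $n$ and $e$. This reverses the first inequality in (\ref{eqCK}).

\begin{theorem}\label{C}
Let $X\subset \bP^{n+e}$ be a reduced equidimensional closed subscheme of dimension $n$, codimension $e\geq1$ and degree $d$. For every integer $p\geq 1$,
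$$\mu(X)\leq \frac{e+p}{p}\binom{n+e+p}{n}\,d.$$
In particular, $\mu(X)\leq 2\binom{n+2e}{n}d$ and $\mu(X)\leq (n+e+1)\binom{n+e}{n}d$.
\end{theorem}

For fixed $n$, the order $e^n$ of the constant is optimal. No linear bound exists for special Noether normalizations or for non-reduced subschemes (Examples \ref{ex3}--\ref{ex5}). One consequence is a B\'ezout theorem for lengths.

\begin{corollary}\label{D}
Let $X,Y\subset \bP^N$ be reduced and equidimensional with $\dim X+\dim Y=N-1$. For a general $g\in \mathrm{GL}_{N+1}(k)$,
$$\dim_k\ k[x_0,\ldots,x_N]/(I_X+I_{gY})\leq (2N+2)\binom{2N+1}{N}\deg(X)\deg(Y).$$
\end{corollary}

These results have some limits. They do not bound the regularity, and they do not settle the Eisenbud-Goto conjecture for smooth varieties. The bound (\ref{eqA}) improves the leading term of Vasconcelos' bound only for $e>n+1$. If $e>n+1$ and $n+1$ does not divide $e$, we only show that its leading term is optimal up to a factor $1+n/e$.

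The paper is organized as follows. Section 2 collects known facts. In Section 3 we show that generators of degree $t$ force a large part of $R_t$ to lie outside the submodule generated in lower degrees. Theorems \ref{A} and \ref{B} are proved in Section 4. In Section 5 we show that submodules of $R$ grow at least as fast as $S$. Comparing this with Section 3 in all degrees at once gives Theorem \ref{C}.


\section{Preliminaries}

\subsection{General Noether normalizations}
Let $P$ be the coordinate ring of $\bP^{n+e}$, let $X$ be a closed subscheme of dimension $n$ and put $R=P/I_X$. For an $(e-1)$-plane $\Lambda\subset\bP^{n+e}$ we write
$$A_\Lambda=P/(I_X+I_\Lambda).$$
If $\Lambda\cap X=\emptyset$, the linear forms in $I_\Lambda$ generate a Noether normalization $S$, and $\dim (A_\Lambda)_t$ is the number of minimal generators of degree $t$ of $R$ over $S$. This dimension is upper semicontinuous in $\Lambda$, and for $t\gg0$ it is zero on a dense open set. So there is a dense open subset $\cU$ of the Grassmannian on which it takes its least value $h(t)$ for all $t$ simultaneously. We have
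$$\mu(X)=\sum_{t\geq 0}h(t),\qquad r(X)=\max\{t: h(t)\neq 0\}.$$

A subvariety of dimension $n+1$ meets every $\Lambda$. Hence, if all forms in $(I_X)_t$ vanish on such a subvariety, then $r(X)\geq t$.

\subsection{Hilbert functions}
We put $b_m(t)=\binom{t+m}{m}$ for $t\geq 0$ and $b_m(t)=0$ for $t<0$. Thus
$$\sum_{i\leq t}b_m(i)=b_{m+1}(t)=\frac{t+m+1}{m+1}\,b_m(t),\qquad \sum_i b_l(i)\,b_m(t-i)=b_{l+m+1}(t).$$

We need the following special cases of the theorems of Macaulay and Gotzmann \cite[Theorems 4.2.10 and 4.3.3]{BH} and of Eakin and Sathaye \cite{ES} (see \cite[Theorem 2.1]{HT}).

\begin{theorem}\label{21}
Let $A=k[y_1,\ldots,y_e]/\mathfrak a$ be a graded quotient, and suppose that $\dim A_t\leq t$ for some $t\geq1$.
\begin{enumerate}[(a)]
\item $\dim A_{t+1}\leq \dim A_t$.
\item If equality holds in (a) and $\mathfrak a$ is generated in degree $t$, then $\dim A_i=\dim A_t$ for all $i\geq t$.
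\item $A_t=uA_{t-1}$ for a general linear form $u$.
\end{enumerate}
\end{theorem}

The next lemma is classical. We write $H_Z$ for the Hilbert function of a subscheme $Z$.

\begin{lemma}\label{22}
Let $Z\subsetneq\bP^N$ be a projective variety of dimension $m\geq 1$ and degree $\delta$.
\begin{enumerate}[(a)]
\item $H_Z(t)\leq b_m(t)+(\delta-1)b_m(t-1)\leq\delta\, b_m(t)$.
\item $H_Z(t)\geq b_{m+1}(t)-b_{m+1}(t-\delta)$.
\item The forms of degree $\delta$ in $I_Z$ define $Z$ as a set, and as a scheme at its smooth points.
\item Suppose that $Z$ is non-degenerate of codimension $c-1$. A general $(c-1)$-plane meets $Z$ transversally in a set $\Gamma$ of $\delta$ points which span it. We have $H_\Gamma(i)\geq\min\{\delta,c+i-1\}$ for $i\geq 1$, and
$$H_Z(t)\geq b_{m-1}(t)+c\,b_m(t-1)+\sum_{i=1}^{\delta-c}b_m(t-1-i).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a general hyperplane section $Y$ we have $h^0(\cO_Z(t))\leq 1+\sum_{i=1}^t h^0(\cO_Y(i))$. If $m=1$, the right side is $1+\delta t$. If $m>1$, then $Y$ is integral by Bertini's theorem. So the bound holds for $h^0(\cO_Z(t))$ by induction on $m$.

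(b) A general projection maps $Z$ onto a hypersurface of degree $\delta$ in $\bP^{m+1}$, whose coordinate ring is a subring of that of $Z$.

(c) This is the usual argument with cones over $Z$; see the proof of \cite[Theorem 1]{Mu}.

(d) The first assertion is standard. We have $H_\Gamma(0)=1$ and $H_\Gamma(1)=c$, and $H_\Gamma$ increases strictly until it reaches $\delta$. Applying the inequality $H_Z(t)-H_Z(t-1)\geq H_Y(t)$ to $m$ successive hyperplane sections gives $H_Z(t)\geq\sum_i H_\Gamma(i)b_{m-1}(t-i)$. The last assertion follows.
\end{proof}

\noindent$\blacksquare$ Notations and Conventions
\begin{itemize}
\item The field $k$ is algebraically closed of any characteristic. Varieties are reduced and irreducible.
\item We write $P=k[y,z]$ with $y=(y_1,\ldots,y_e)$ and $z=(z_0,\ldots,z_n)$, where $S=k[z]$ is a Noether normalization of $R$. A subscript $t$ on a graded object denotes its component of degree $t$.
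\item $H(t)=\dim R_t$, and $h(t)$ and $\cU$ are as in Section 2.1.
\end{itemize}


\section{Lower bounds for Hilbert functions in terms of generators}

In this section $X$ is any closed subscheme of dimension $n$ and codimension $e\geq1$. We first estimate the rank of multiplication by a product of linear forms. The lemma can also be deduced from Green's hyperplane restriction theorem \cite{Gr}.

\begin{lemma}\label{31}
Let $A$ be a graded quotient of $k[y]$ and let $0\leq m\leq t$. For general linear forms $u_1,\ldots,u_m$, the dimension of $(u_1\cdots u_mA)_t$ is at least each of the numbers
$$\frac{b_{e-1}(t-m)}{b_{e-1}(t)}\dim A_t\qquad\text{and}\qquad \min\{\dim A_t,\ t-m+1\}.$$
\end{lemma}
\begin{proof}
By semicontinuity, it is enough to find suitable forms for each bound separately. The case $m=0$ is trivial. Since $uA\simeq (A/(0:u))(-1)$, induction reduces us to $m=1$.

Choose $t+e-1$ linear forms, any $e$ of which are independent, and consider the $b_{e-1}(t)$ products of $t$ distinct ones. At the point of $\bP^{e-1}$ where $e-1$ given forms vanish, exactly one product is non-zero, namely that of the remaining forms. So the products are a basis of $k[y]_t$, and some of them are a basis of $A_t$. One of the chosen forms $u$ is a factor of at least a fraction $t/(t+e-1)$ of the members of the latter basis. Hence
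$$\dim(uA)_t\geq \frac{t}{t+e-1}\dim A_t=\frac{b_{e-1}(t-1)}{b_{e-1}(t)}\dim A_t.$$

For the second bound, apply Theorem \ref{21}(c) to a graded quotient of $A$ whose component of degree $t$ has dimension $\min\{\dim A_t,t\}$.
\end{proof}

The following proposition is used in the proofs of all three theorems. Its proof deforms a power of $(z)$ to the ideal of a union of linear spaces, as in Hartshorne's construction of distractions \cite{Hart}.

\begin{proposition}\label{32}
Let $t\geq0$.
\begin{enumerate}[(a)]
\item For $0\leq j\leq t$,
$$\dim \big(R_t/S_{t-j+1}R_{j-1}\big)\geq \frac{h(t)}{b_{e-1}(t)}\sum_{i=j}^t b_{e-1}(i)\,b_n(t-i).$$
\item If $h(t)\geq c$ for a positive integer $c$, then $H(t)\geq\sum_{i=0}^{c-1}b_{n+1}(t-i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $m=t-j+1$. Take linear forms $\ell_{i,a}\in k[y]$ for $0\leq i\leq n$ and $0\leq a<m$. For $\beta\in\bN^{n+1}$ with $|\beta|\leq m$, let
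$$f_\beta=\prod_{i=0}^n\ \prod_{a<\beta_i}(z_i-\ell_{i,a}),$$
and let $D\subset P$ be the ideal generated by the $f_\beta$ with $|\beta|=m$. If all $\ell_{i,a}$ are zero, then $D=(z)^m$. From now on we take them general. By semicontinuity,
$$\dim\big(R_t/S_mR_{t-m}\big)\geq \dim\big(P/(I_X+D)\big)_t.$$

For $|\gamma|<m$, let $\Lambda_\gamma$ be the $(e-1)$-plane defined by $z_i=\ell_{i,\gamma_i}$ for $0\leq i\leq n$. We regard $A_\gamma=A_{\Lambda_\gamma}$ as a quotient of $k[y]$. The form $f_\beta$ vanishes on $\Lambda_\gamma$ unless $\beta_i\leq\gamma_i$ for all $i$. In particular $D$ vanishes on $\Lambda_\gamma$, and we have a map
$$\big(P/(I_X+D)\big)_t\longrightarrow \bigoplus_{|\gamma|<m}(A_\gamma)_t.$$
On the subspaces $f_\beta\, k[y]_{t-|\beta|}$ with $|\beta|<m$, this map is block triangular. Therefore
\begin{equation}\label{eq31}
\dim\big(R_t/S_mR_{t-m}\big)\geq\sum_{|\gamma|<m}\dim(f_\gamma A_\gamma)_t .
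\end{equation}

Fix $\gamma$. The restriction of $f_\gamma$ to $\Lambda_\gamma$ is the product of the $|\gamma|$ forms $\ell_{i,\gamma_i}-\ell_{i,a}$ with $a<\gamma_i$. These differences and the forms $\ell_{i,\gamma_i}$ can be prescribed independently, and the possible planes $\Lambda_\gamma$ fill a dense open subset of the Grassmannian. On the open set of parameters where $\Lambda_\gamma\in\cU$, the dimension of $(A_\gamma)_t$ is the constant $h(t)$, so $\dim (f_\gamma A_\gamma)_t$ is lower semicontinuous there. Lemma \ref{31} now shows that for general $\ell_{i,a}$,
$$\dim(f_\gamma A_\gamma)_t\geq \frac{b_{e-1}(t-|\gamma|)}{b_{e-1}(t)}\,h(t)\qquad\text{and}\qquad \dim(f_\gamma A_\gamma)_t\geq\min\{h(t),\ t-|\gamma|+1\}.$$
As there are finitely many $\gamma$, this holds for all of them at once.

There are $b_n(t-i)$ indices $\gamma$ with $|\gamma|=t-i$. So the first estimate and (\ref{eq31}) give (a). For (b) we take $j=0$ and use the second estimate:
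$$H(t)\geq\sum_{|\gamma|\leq t}\min\{c,\ t-|\gamma|+1\}=\sum_{i=0}^{c-1}\#\{\gamma:|\gamma|\leq t-i\}=\sum_{i=0}^{c-1}b_{n+1}(t-i).\qedhere$$
\end{proof}


\section{Upper bound for the reduction number and the maximal cases}

Throughout this section $X$ is a non-degenerate variety with $n\geq 1$ and $e\geq2$. We shall use twice the estimate
\begin{equation}\label{eq41}
\frac{b_{n+1}(t-i)}{b_{n+1}(t)}=\prod_{j=1}^{n+1}\Big(1-\frac{i}{t+j}\Big)\geq 1-\frac{(n+1)i}{t+1}\qquad(0\leq i\leq t).
\end{equation}

We begin with the structure theorem. The idea of reading a base locus from a constant stretch of a Hilbert function is familiar for finite schemes \cite{GP}, \cite{BGM}. Comparisons of upper and lower bounds for Hilbert functions are used in a similar way in \cite{CP}.

\begin{proof}[\bf Proof of Theorem \ref{B}]
Put $t_0=\lceil 2(n+1)\sqrt d\,\rceil$. The proof has four steps.

\medskip
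\noindent Step 1. For $t\geq t_0$ we have $h(t)\leq\sqrt d$ and $H(t)<b_{n+2}(t)$.
\smallskip

Let $c=\lfloor\sqrt d\rfloor+1$. For $0\le i<c$, the ratio in (\ref{eq41}) is at least $1/2$. Using Lemma \ref{22}(a), we get
$$b_{n+2}(t)\geq\sum_{i=0}^{c-1}b_{n+1}(t-i)\geq \frac c2\cdot\frac{t+n+1}{n+1}\,b_n(t)>d\,b_n(t)\geq H(t).$$
By Proposition \ref{32}(b), this forces $h(t)<c$.

\medskip
\noindent Step 2. For some $s_0>t_0$, the forms in $(I_X)_{s_0}$ vanish on a variety $Z$ of dimension $n+1$.
\smallskip

By Step 1 and Theorem \ref{21}(a), the sequence $h(t_0),\ldots,h(r(X))$ is non-increasing. Its terms are positive integers not exceeding $\sqrt d$, and there are $r(X)-t_0+1>\sqrt d$ of them. Hence $h(s_0-1)=h(s_0)>0$ for some $s_0>t_0$.

Let $\Lambda\in\cU$, and let $\mathfrak a\subset P/I_\Lambda$ be the ideal generated by the image of $(I_X)_{s_0-1}$. The quotient by $\mathfrak a$ has dimension $h(s_0)$ in degree $s_0-1$, and at least $h(s_0)$ in degree $s_0$. By Theorem \ref{21}(a) and (b), it has dimension $h(s_0)$ in all degrees $\geq s_0-1$. So $\mathfrak a$ defines a subscheme of $\Lambda$ of length $h(s_0)>0$, and $\mathfrak a_{s_0}$ is the image of $(I_X)_{s_0}$. Thus the zero set of $(I_X)_{s_0}$ meets every $\Lambda\in\cU$. It therefore contains a variety $Z$ of dimension $n+1$. We put $\delta=\deg(Z)$.

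\medskip
\noindent Step 3. The variety $Z$ contains $X$.
\smallskip

Otherwise Lemma \ref{22}(c) provides a form $f\in I_Z$ of degree $\delta$ which is a non-zero element of the domain $R$. For $t\leq s_0$ we have $(I_X)_t\subset I_Z$, so $(R/fR)_t$ maps onto $(P/I_Z)_t$. By Lemma \ref{22}(b),
$$H(t)-H(t-\delta)\geq H_Z(t)\geq b_{n+2}(t)-b_{n+2}(t-\delta).$$
Summing over $t=s_0,s_0-\delta,s_0-2\delta,\ldots$ gives $H(s_0)\geq b_{n+2}(s_0)$, contrary to Step 1.

It follows that $Z$ is non-degenerate, so $\delta\geq e$. Let $s$ be the largest integer with $(I_X)_s=(I_Z)_s$. Then $s\geq s_0\geq 2(n+1)\sqrt d$, and $r(X)\geq s$ by Section 2.1.

\medskip
\noindent Step 4. We have $\delta\leq\sqrt d$ and $r(X)\leq s+\delta-e+1$.
\smallskip

Let $\cU'\subset\cU$ be a dense open set of planes $\Lambda$ which meet $Z$ transversally in a set $\Gamma$ of $\delta$ smooth points spanning $\Lambda$. Take $\Lambda\in\cU'$. The subscheme defined by $\mathfrak a$ contains $\Gamma$, so $\delta\leq h(s_0)\leq\sqrt d\leq s_0-1$. By Lemma \ref{22}(c), this subscheme is then equal to $\Gamma$. Hence $h(s_0)=\delta$. For $t\geq s_0$, both $\mathfrak a_t$ and the space of forms of degree $t$ on $\Lambda$ vanishing on $\Gamma$ have codimension $\delta$, so they coincide. Consequently
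\begin{equation}\label{eq42}
h(t)=\dim\coker\big((I_X)_t\rightarrow H^0(\cO_\Gamma(t))\big)\qquad\text{for all } t\geq s \text{ and all } \Lambda\in\cU'.
\end{equation}

Take $f\in (I_X)_{s+1}\setminus I_Z$. Its zero set on $Z$ has dimension $n$, so we can choose $\Lambda\in\cU'$ such that $f$ vanishes at no point of $\Gamma$. By Lemma \ref{22}(d), $H_\Gamma(\delta-e+1)=\delta$. The multiples of $f$ therefore span $H^0(\cO_\Gamma(s+\delta-e+2))$, and $h(s+\delta-e+2)=0$ by (\ref{eq42}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Put $K=\lfloor (n+1)(d-1)/e\rfloor-n$, and assume that $r(X)>(2n+3)\sqrt d$. We keep the notation of the previous proof and put $\varepsilon=\delta-e$. We show that $r(X)\leq K$, with strict inequality if $\varepsilon>0$. Note that
\begin{equation}\label{eq43}
s\geq 2(n+1)\delta\geq 4e.
\end{equation}

By Lemma \ref{22}(d) for $Z$ and Lemma \ref{22}(a) for $X$, we have for all $t$
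\begin{equation}\label{eq44}
\dim (I_X/I_Z)_t\geq e\,b_{n+1}(t-1)+\sum_{i=1}^{\varepsilon}b_{n+1}(t-1-i)-(d-1)\,b_n(t-1).
\end{equation}
For $t=s$ the left side is zero. Since $\varepsilon+1\leq\delta$, it follows from (\ref{eq41}) and (\ref{eq43}) that
$$\sum_{i=1}^\varepsilon\frac{b_{n+1}(s-1-i)}{b_{n+1}(s-1)}\geq\varepsilon\Big(1-\frac{(n+1)(\varepsilon+1)}{2s}\Big)\geq\frac{3\varepsilon}4 .$$
Dividing (\ref{eq44}) by $b_{n+1}(s-1)=\frac{s+n}{n+1}b_n(s-1)$, we obtain
$$\Big(e+\frac{3\varepsilon}4\Big)(s+n)\leq (n+1)(d-1).$$
As $s\geq 4e$, this gives $K\geq s+3\varepsilon$.

\medskip
\noindent Case 1: $\varepsilon>0$. By Theorem \ref{B}, $r(X)\leq s+\varepsilon+1<s+3\varepsilon\leq K$.

\medskip
\noindent Case 2: $\varepsilon=0$, that is, $Z$ has minimal degree. Let $W=(I_X/I_Z)_{K+1}$. By the definition of $K$, the integer $e(K+n+1)-(n+1)(d-1)$ is positive. Since $K\geq s$, the inequalities (\ref{eq44}) and (\ref{eq43}) give
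$$\dim W\geq \frac{e(K+n+1)-(n+1)(d-1)}{n+1}\,b_n(K)\geq\frac{K+1}{n+1}\geq e.$$
So the $e$-tuples of points of $Z$ which impose independent conditions on $W$ form a non-empty open subset of $Z^e$. The $e$-tuples which span a member of $\cU'$ also form a non-empty open subset. Since $Z^e$ is irreducible, some tuple has both properties. Its span meets $Z$ in exactly $\delta=e$ points, so $\Gamma$ is this tuple. Now (\ref{eq42}) shows that $h(K+1)=0$, and $r(X)\leq K$.

\medskip
This proves the first assertion. If $d\geq 9e^2$, then $d/e\geq3\sqrt d$ and $\sqrt d\geq6$, so
$$K>3(n+1)\sqrt d-(n+1)\Big(1+\frac1e\Big)\geq(2n+3)\sqrt d .$$
Hence (\ref{eqA}) holds. If it is an equality, then the argument above applies and we are in Case 2.
\end{proof}

\begin{example}\label{ex1}({\bf Varieties with maximal reduction number})
Let $d>e\geq n+1$ and $a=\lceil e/(n+1)\rceil$. Let $Z\subset\bP^{n+e}$ be a smooth rational normal scroll of type $(a_0,\ldots,a_n)$, where $1\leq a_i\leq a$ and $\sum a_i=e$. Denote by $L$ and $F$ the classes of a hyperplane section and of a fibre. A general member $X$ of the very ample system $|L+(d-e)F|$ is a smooth non-degenerate variety of degree $d$.

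If a hypersurface of degree $t$ contains $X$ but not $Z$, then $(t-1)L-(d-e)F$ is effective, so $(t-1)a\geq d-e$. By Section 2.1,
$$r(X)\geq\Big\lceil\frac{d-e}{a}\Big\rceil .$$
If $e=a(n+1)$, the right side is $\lfloor (d-1)/a\rfloor-n$, which is the bound (\ref{eqA}). In general $a(n+1)\leq e+n$, so the leading term of (\ref{eqA}) is optimal up to a factor $1+n/e$.
\end{example}

\begin{example}\label{ex2}({\bf The square root term})
Let $t\geq 2$, $m=b_2(t)$ and $d=2m=(t+1)(t+2)$. Take $m$ points on the rational normal curve of degree $d$, and project the curve from a general $(m-4)$-plane in their span. The image $X\subset\bP^{m+3}$ is non-degenerate and its degree divides $2m$, so it has degree $d$. The $m$ points become general points of a plane, and they lie on no plane curve of degree $t$. Thus every form in $(I_X)_t$ vanishes on this plane, and $r(X)\geq t>\sqrt d-2$. Here $e=m+2$, and the right side of (\ref{eqA}) is at most $2$.
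\end{example}


\section{Upper bound for the number of generators}

In this section $X$ is reduced and equidimensional, so $R$ is a torsion-free $S$-module. Reducedness enters through the following growth property. Its proof counts values of a valuation, in the manner of Okounkov \cite{Ok}, and ends with the double counting familiar from the local LYM inequality.

\begin{proposition}\label{51}
For every subspace $U\subset R_j$ and all $t\geq j\geq 0$,
$$\frac{\dim (S_{t-j}U)}{b_n(t)}\geq\frac{\dim U}{b_n(j)}.$$
\end{proposition}
\begin{proof}
It suffices to treat $t=j+1$. Let $E$ be the fraction field of $S$, and let $v$ be the valuation of $E$ which sends a polynomial to its lexicographically smallest exponent vector. We extend $v$ to an algebraic closure $\overline E$. Its values then lie in the lexicographically ordered group $\bQ^{n+1}$, and $v(0)=\infty$. For $f\in R$ put
$$w(f)=\min_\sigma v(\sigma(f)),$$
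where $\sigma$ runs over the $S$-algebra homomorphisms $R\to\overline E$. The ring $R$ embeds in $R\otimes_SE$, which is a product of finite field extensions of $E$. So $w(f)=\infty$ only for $f=0$. We also have $w(f+f')\geq\min\{w(f),w(f')\}$ and $w(af)=v(a)+w(f)$ for $a\in S$.

Let $0\neq f\in R_j$, and let $T^d+a_1T^{d-1}+\cdots+a_d$ be the characteristic polynomial of $f$ on $R\otimes_SE$. Its roots are the elements $\sigma(f)$, which are integral over $S$. As $S$ is normal, we get $a_i\in S$, and a homogeneous basis of $R\otimes_SE$ shows that $a_i\in S_{ij}$. Suppose that exactly $i$ roots, counted with multiplicity, have the least value $w(f)$. Then $v(a_i)=i\,w(f)$. Hence $w(f)$ lies in the simplex
$$\Delta_j=\{\gamma\in\bQ^{n+1}:\ \gamma_0,\ldots,\gamma_n\geq0,\ \ \gamma_0+\cdots+\gamma_n=j\}.$$

For $\gamma\in\Delta_j$ put $U_\gamma=\{f\in U:w(f)\geq\gamma\}/\{f\in U:w(f)>\gamma\}$. For $l\geq1$ put $B_l(U)=\{\gamma:\dim U_\gamma\geq l\}$. Then
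$$\dim U=\sum_\gamma\dim U_\gamma=\sum_{l\geq1}\#B_l(U),$$
and the same holds for $S_1U\subset R_{j+1}$. Let $\epsilon_0,\ldots,\epsilon_n$ be the unit vectors. Multiplication by $z_i$ embeds $U_\gamma$ in $(S_1U)_{\gamma+\epsilon_i}$, so $B_l(U)+\epsilon_i\subset B_l(S_1U)$.

Give each pair $(\gamma,\gamma+\epsilon_i)$ with $\gamma\in B_l(U)$ the weight $\gamma_i+1$. The pairs starting at a given $\gamma$ have total weight $j+n+1$. Those ending at a given $\gamma'\in\Delta_{j+1}$ have total weight at most $\sum_i\gamma'_i=j+1$. Therefore
$$(j+1)\,\#B_l(S_1U)\geq(j+n+1)\,\#B_l(U).$$
We sum over $l$ and note that $b_n(j+1)/b_n(j)=(j+n+1)/(j+1)$.
\end{proof}

In particular, $H(t)/b_n(t)$ is non-decreasing. Its limit is $d$, so this refines Chardin's inequality $H(t)\leq d\,b_n(t)$ \cite{Ch}. We now bound the number of generators by the increments of this function.

\begin{proof}[\bf Proof of Theorem \ref{C}]
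Put $\rho(t)=H(t)/b_n(t)$ for $t\geq0$ and $\rho(-1)=0$. The numbers $\alpha_i=\rho(i)-\rho(i-1)$, $i\geq0$, are non-negative and their sum is $d$.

Let $0\leq j\leq t$. By Proposition \ref{51}, $\dim (S_{t-j+1}R_{j-1})\geq\rho(j-1)b_n(t)$. Together with Proposition \ref{32}(a), this gives
\begin{equation}\label{eq51}
\sum_{i=j}^t\alpha_i=\rho(t)-\rho(j-1)\geq\frac{h(t)}{b_{e-1}(t)\,b_n(t)}\sum_{i=j}^tb_{e-1}(i)\,b_n(t-i).
\end{equation}

Let $g(i)=b_{e+p-1}(i)/b_{e-1}(i)$ for $i\geq0$ and $g(-1)=0$. For $i\geq 0$ we have
$$\frac{g(i+1)}{g(i)}=\frac{i+e+p}{i+e},$$
so $g$ is increasing. Multiply (\ref{eq51}) by $g(j)-g(j-1)$ and sum over $j=0,\ldots,t$. We get
\begin{equation}\label{eq52}
\sum_{i=0}^t\alpha_i\,g(i)\geq\frac{h(t)}{b_{e-1}(t)\,b_n(t)}\sum_{i=0}^tb_{e+p-1}(i)\,b_n(t-i)=\frac{h(t)\,b_{n+e+p}(t)}{b_{e-1}(t)\,b_n(t)}.
\end{equation}

Put $C=\binom{n+e+p}{n}$. Then
$$\frac{b_{n+e+p}(t)}{b_n(t)}=\frac{b_{e+p}(t+n)}{C}\geq\frac{b_{e+p}(t)}{C},$$
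and
$$\frac{b_{e-1}(t)}{b_{e+p}(t)}=\frac{e+p}{(t+e+p)\,g(t)}=\frac{e+p}{p}\Big(\frac1{g(t)}-\frac1{g(t+1)}\Big).$$
So (\ref{eq52}) implies
$$h(t)\leq \frac{e+p}{p}\,C\,\Big(\frac1{g(t)}-\frac1{g(t+1)}\Big)\sum_{i=0}^t\alpha_i\,g(i).$$
We sum over $t$ and exchange the order of summation. For fixed $i$ the sum over $t\geq i$ telescopes, and we obtain
$$\mu(X)\leq\frac{e+p}{p}\,C\sum_{i\geq0}\alpha_i=\frac{e+p}{p}\,C\,d.$$
The two particular bounds are the cases $p=e$ and $p=1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{D}]
The tensor product of the coordinate rings of $X$ and $Y$ is the coordinate ring of their join in $\bP^{2N+1}$. The join is reduced and equidimensional, of dimension $N$, codimension $N+1$ and degree $\deg(X)\deg(Y)$. The planes $\Lambda=\{(gx:x)\}$, for $g\in\mathrm{GL}_{N+1}(k)$, form a dense open subset of the Grassmannian of $N$-planes, and $A_\Lambda\simeq k[x_0,\ldots,x_N]/(I_X+I_{gY})$. Now apply Theorem \ref{C} with $p=1$.
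\end{proof}

We end with three examples on the constant and the hypotheses in Theorem \ref{C}.

\begin{example}\label{ex3}({\bf The order of the constant})
Let $e=a(n+1)$ and let $Z=\bP^a\times\bP^n\subset\bP^{n+e}$ be the Segre variety. Choose a set $\Gamma\subset\bP^a$ of $d=b_a(t)$ points lying on no hypersurface of degree $t$, and put $X=\Gamma\times\bP^n$. The ideals $I_X$ and $I_Z$ agree in degrees $\leq t$. Since $Z$ is arithmetically Cohen-Macaulay, $\sum_{i\leq t}h(i)$ is the $n$-th difference of the function $H_Z(t)=b_a(t)b_n(t)$. As $t\to\infty$, we get
$$\mu(X)\geq\Big(\binom{a+n}{n}-o(1)\Big)\,d.$$
So for fixed $n$, the constant in Theorem \ref{C} must grow like $e^n$.
\end{example}

\begin{example}\label{ex4}({\bf Special Noether normalizations})
Take $a=1$ above, so that $e=n+1$, and let $\Lambda=\{q\}\times\bP^n$ with $q\notin\Gamma$. Then $\Lambda$ is disjoint from $X$ and defines a Noether normalization $S$. Every form of degree less than $d$ in $I_X$ vanishes on $Z$, hence on $\Lambda$. Therefore $\mu_S(R)\geq\binom{d-1+e}{e}$, which has order $d^e$.
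\end{example}

\begin{example}\label{ex5}({\bf Non-reduced subschemes})
We vary an example of Ulrich recorded in \cite{CK}. Let
$$R=k[y_1,y_2,z_0,z_1]/\big((y_1,y_2)^d+(y_1z_0^d+y_2z_1^d)\big).$$
As a module over $k[z_0,z_1]$, the ring $R$ is, up to shifts, the direct sum of the ideals $(z_0^d,z_1^d)^i$ for $0\leq i<d$. So it is the coordinate ring of an unmixed curve $X\subset\bP^3$ of degree $d$. This curve lies on no surface of degree less than $d$, and hence $\mu(X)\geq\binom{d+1}{2}$.
\end{example}


\end{document}
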